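\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{mathrsfs}
\usepackage[left=1.5in,top=1.2in,right=1.5in,bottom=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremintro}{Theorem}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cPf}{\mathcal{P}\!\mathit{f}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\sExt}{\mathcal{E}\mathit{xt}}
\newcommand{\dual}{^{\vee}}
\newcommand{\isom}{\cong}
\newcommand{\linedef}[1]{\textsl{#1}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pf}{pf}
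\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Limits of pfaffian cubic fourfolds]{Limits of pfaffian cubic fourfolds\\ and disjoint planes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Auel's theorem that a smooth cubic fourfold
of discriminant 14 is pfaffian or contains two disjoint planes.  We
specialize the rank 2 bundle on nearby pfaffian cubics to a semistable
sheaf.  If the double dual of the limit has no sections, then it gives
a pfaffian equation.  Otherwise, the second Chern class of the limit
is an effective cycle of degree 2 and self-intersection 6, and such a
cycle is a pair of disjoint planes.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X \subset \P^5$ be a smooth complex hypersurface of degree 3, or
\linedef{cubic fourfold} for short.  One says that $X$ is
\linedef{pfaffian} if it has an equation $\pf M = 0$, where $M$ is a
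skew-symmetric $6 \times 6$ matrix with linear entries.  Such cubics
form a constructible subset $\cPf$ of the moduli space $\cC$.  By work
of Beauville and Donagi~\cite{BD} and Hassett~\cite[\S4.1.3]{hassett}
(see also \cite[Prop.~9.2]{beauville}), the closure of $\cPf$ is the
irreducible divisor $\cC_{14}$ of special cubic fourfolds of
discriminant 14.

This describes only the general member of $\cC_{14}$.
Tregub~\cite{tregub} found that a general cubic through two disjoint
planes, although it lies in $\cC_{14}$, is not pfaffian.  Bolognesi,
Russo, and Staglian\`o~\cite{BRS} studied degenerations of quartic
scrolls.  They showed that the members of $\cC_{14}$ containing no
plane are pfaffian, and that $\cPf$ is not open in $\cC_{14}$.
Auel~\cite[Thm.~1]{auel} proved that disjoint planes account for every
exception.  The purpose of this note is to give a simpler proof of his
theorem.

\begin{theoremintro}[Auel]
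\label{thm:main}
Every cubic fourfold in $\cC_{14}$ that is not pfaffian contains two
disjoint planes.  Thus $\cC_{14} \smallsetminus \cPf$ lies in the
locus $\cC_\Pi$ of cubic fourfolds with two disjoint planes, and this
locus is irreducible.
\end{theoremintro}

The proof in \cite{auel}, the only one we are aware of, passes to an
associated K3 surface of degree 14.  It rests on the Brill--Noether
theory of Green--Lazarsfeld, Lelli-Chiesa, and Mukai, on homological
projective duality and the results of Addington--Thomas, on the
description of the image of the period map, and on a case analysis of
lattices.

We work on the cubic itself, and Hodge theory enters only through the
classical fact that $\cPf$ is dense in $\cC_{14}$.  A pfaffian cubic
carries a stable rank 2 bundle with $c_1=0$, $c_2.h^2=2$, and
$c_2^2=6$, where $h$ is the hyperplane class.  By specialization,
every $X \in \cC_{14}$ carries a semistable sheaf $E$ with these
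invariants.  If $E^{\vee\vee}$ has a nonzero section, then $c_2(E)$ is
effective, and the numbers 2 and 6 force it to be a pair of disjoint
planes.  If not, then a computation on a cubic surface shows that
$E^{\vee\vee}$ has no intermediate cohomology, so that $X$ is
pfaffian.  Besides the density of $\cPf$ and textbook facts on
coherent sheaves, we use three general theorems, due to Langton,
Maruyama, and Beauville, which are stated in \S\ref{sec:sheaves}.  We
do not address the results of \cite{auel} on the Clifford indices of
associated K3 surfaces.

The closest earlier work in method is Druel's
classification~\cite{druel} of semistable rank 2 sheaves with
$(c_1,c_2,c_3)=(0,2,0)$ on a cubic threefold, in which pairs of lines
play the role of our pairs of planes.  The strategy of restricting the
double dual to a cubic surface comes from there, as do the vanishing
statements in Lemma~\ref{lem:surface}, cf.\
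\cite[Lemmes~2.2,~2.3]{druel}.  We do not need the classification
itself.  Where Druel rules out sections on the surface by means of
Castelnuovo curves and third Chern classes, we lift them, using an
elementary remark on schemes of length 2.  Lifting sections by
studying multiplication by linear forms on $H^1$ is a familiar device
for space curves, cf.\ Strano~\cite{strano}.

\section{Semistable and reflexive sheaves}
\label{sec:sheaves}

We work over $\C$, except when dealing with the generic fiber in
\S\ref{sec:limits}.  Sheaves are coherent, stability is taken with
respect to $h$, and $G_V$ denotes the restriction of a sheaf $G$ to a
subvariety $V$.  We write $H^i_*(G)=\bigoplus_{k\in\Z} H^i(G(k))$.

\subsection{Basic properties}
\label{subsec:basic}

Let $G$ be a reflexive sheaf on a smooth projective variety $V$ of
dimension at least 2.  Then $G$ has depth at least 2 at closed points.
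Hence $H^1(G(k))=0$ for $k \ll 0$, and $G$ is locally free if $V$ is a
surface.  The restriction of $G$ to a general hyperplane section is
again reflexive, see \cite[Cor.~1.1.14]{HL}.

If a sheaf $Q$ on $V$ is supported in codimension at least 2, then
$c_1(Q)=0$ and $c_2(Q)=-[Q]$, where $[Q]$ is the effective (possibly
zero) codimension 2 cycle of $Q$, see \cite[Ex.~15.3.1]{fulton}.

A cubic fourfold $X$ has $\Pic(X)=\Z h$.  So every torsion-free sheaf
of rank 1 on $X$ is a twisted ideal sheaf $I_Z(a)$, with $Z$ of
codimension at least 2.  Any map from $I_Z(a)$ to a reflexive sheaf
extends to $\OO_X(a)$.  It follows that a reflexive sheaf $G$ of rank
2 on $X$ with $c_1(G)=0$ and $H^0(G)=0$ is $\mu$-stable.  Recall also
that $\mu$-stable sheaves are Gieseker semistable, and that Gieseker
semistable sheaves are pure and $\mu$-semistable.

\subsection{Specialization, restriction, and pfaffians}

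We will use the following three results.

\begin{theorem}[{Langton~\cite{langton}, in the form of \cite[Thm.~2.B.1]{HL}}]
\label{thm:langton}
Let $R$ be the local ring of a closed point on a smooth curve, and let
$\EE$ be an $R$-flat sheaf on $\P^n_R$ with Gieseker semistable
generic fiber.  Then $\EE$ has a subsheaf with the same generic fiber
and with Gieseker semistable special fiber.
\end{theorem}

\begin{theorem}[{Maruyama~\cite[Thm.~3.1]{maruyama}}]
\label{thm:maruyama}
Let $G$ be a $\mu$-semistable torsion-free sheaf on a smooth
projective variety $V \subset \P^n$.  If the rank of $G$ is less than
$\dim V$, then the restriction of $G$ to a general hyperplane section
is $\mu$-semistable.
\end{theorem}

\begin{theorem}[{Beauville~\cite[Cor.~2.4]{beauville}}]
\label{thm:beauville}
If a cubic fourfold $X$ carries a rank 2 vector bundle $G$ with
$c_1(G)=0$, $H^0(G)=0$, and $H^i_*(G)=0$ for $1 \leq i \leq 3$, then
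$X$ is pfaffian.
\end{theorem}

The last statement is the case $d=3$, $t=-1$ of Beauville's result for
arbitrary hypersurfaces, applied to $G(1)$.  The skew-symmetric matrix
is the one in the minimal free resolution of $G$ on $\P^5$.

\section{Stable reflexive sheaves on cubic fourfolds}
\label{sec:stable}

In this section we show that the cohomological hypotheses of
Theorem~\ref{thm:beauville} follow from stability and a bound on
$c_2$.  We start on a surface.

\begin{lemma}
\label{lem:surface}
Let $F$ be a $\mu$-semistable rank 2 vector bundle on a smooth cubic
surface $S$, with trivial determinant and $c_2(F) \leq 2$.
\begin{enumerate}
\item \label{item:nosection}
If $H^0(F)=0$, then $H^1_*(F)=0$.
\item \label{item:section}
If $H^0(F) \neq 0$, then $H^1(F(k))=0$ for $k \leq -2$, and
multiplication by a general linear form is an injection
$H^1(F(-1)) \to H^1(F)$.
\end{enumerate}
\end{lemma}
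\begin{proof}
Since $F\dual \isom F$ and $\omega_S \isom \OO_S(-1)$, Serre duality
reads
$$
h^i(F(k)) = h^{2-i}(F(-1-k)).
$$

For \eqref{item:nosection}, duality gives $H^2(F)=H^2(F(-1))=0$.  By
Riemann--Roch, $-h^1(F)=\chi(F)=2-c_2(F) \geq 0$, so $H^1(F)=0$.  Thus
$F$ is 1-regular in the sense of Castelnuovo--Mumford, and
$H^1(F(k))=0$ for $k \geq 0$.  Duality gives the same for $k<0$.

For \eqref{item:section}, a nonzero section of $F$ cannot vanish along
a curve, by semistability.  So there is an exact sequence
$$
0 \to \OO_S \to F \to I_Z \to 0,
$$
where $Z$ is finite of length $c_2(F) \leq 2$.  As $H^1_*(\OO_S)=0$,
we get injections
$$
H^1(F(k)) \hookrightarrow H^1(I_Z(k)) =
\coker\bigl(H^0(\OO_S(k)) \to H^0(\OO_Z(k))\bigr)
$$
that commute with multiplication by linear forms.  Since $\OO_S(1)$ is
very ample, the cokernel vanishes for $k \geq 1$.  By duality,
$H^1(F(k))=0$ for $k \leq -2$.

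For $k=0$, the cokernel has dimension 1 if $Z$ has length 2, and is
zero otherwise.  As $h^1(F(-1))=h^1(F)$, we may therefore assume that
$Z$ has length 2 and that $H^1(F(-1))$ is spanned by a nonzero element
$u \in H^0(\OO_Z(-1))$.  Linear forms $\ell$ surject onto
$H^0(\OO_Z(1))$, so the products $\ell u$ form a nonzero ideal of the
2-dimensional algebra $H^0(\OO_Z)$.  Such an ideal cannot consist of
constants.  Hence, for general $\ell$, the product $\ell u$ is nonzero
in $H^1(I_Z)=H^0(\OO_Z)/\C$.
\end{proof}

\begin{theorem}
\label{thm:stable}
Let $G$ be a rank 2 reflexive sheaf on a cubic fourfold $X$ with
$c_1(G)=0$, $c_2(G).h^2 \leq 2$, and $H^0(G)=0$.  Then $G$ is locally
free and $H^i_*(G)=0$ for $1 \leq i \leq 3$.  In particular, $X$ is
pfaffian.
\end{theorem}
\begin{proof}
Call a flag $X \supset Y \supset S$ of successive smooth hyperplane
sections \linedef{good} if $G_Y$ is reflexive and $G_S$ is locally
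free and $\mu$-semistable.  Lemma~\ref{lem:surface} then applies to
$G_S$.  By \S\ref{subsec:basic} and two applications of
Theorem~\ref{thm:maruyama}, the flag is good when $Y$ is general in
$X$ and $S$ is general in $Y$.

Given a good flag, let $(V,W)$ be either $(Y,S)$ or $(X,Y)$, and
consider
\begin{equation}
\label{eq:restriction}
0 \to G_V(k-1) \to G_V(k) \to G_W(k) \to 0.
\end{equation}
The long exact sequence has the following consequences.
\begin{itemize}
\item[(a)] If $H^1(G_W(k))=0$ for all $k \leq k_0$, then
$H^1(G_V(k))=0$ for all $k \leq k_0$.  This follows by ascending
induction from $k \ll 0$, as $G_V$ is reflexive.
\item[(b)] If $H^i_*(G_W)=0$, then $H^{i+1}_*(G_V)=0$.  This follows
by descending induction from $k \gg 0$, by Serre vanishing.
\end{itemize}

We claim that $H^0(G_S)=0$ for some good flag.  Suppose not.  Let $Y$
be general, and complete it to a good flag.  By
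Lemma~\ref{lem:surface}\eqref{item:section} and (a), we have
$H^1(G_Y(-2))=H^1(G(-2))=0$, so the restriction maps
$$
H^1(G(-1)) \to H^1(G_Y(-1)) \to H^1(G_S(-1))
$$
are injective.  Restriction commutes with multiplication by a linear
form $\ell$, and a general $\ell$ is injective on the last group, by
the same lemma.  It is therefore injective on the first two.  By the
sequence \eqref{eq:restriction} for the hyperplane $\ell=0$, this says
that
\begin{equation}
\label{eq:lift}
H^0(G_V) \to H^0(G_{V \cap \{\ell=0\}})
\end{equation}
is surjective for general $\ell$, both for $V=Y$ and for $V=X$.  Take
$V=Y$.  The flag $X \supset Y \supset Y \cap \{\ell=0\}$ is good, so
the target of \eqref{eq:lift} is nonzero by assumption.  We have thus
shown that $H^0(G_Y) \neq 0$ for general $Y$.  Now taking $V=X$ gives
$H^0(G) \neq 0$, a contradiction.

Fix a good flag with $H^0(G_S)=0$.  Then $H^1_*(G_S)=0$ by
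Lemma~\ref{lem:surface}\eqref{item:nosection}.  From (a) and (b) we
get $H^i_*(G_Y)=0$ for $i=1,2$, and then $H^i_*(G)=0$ for $i=1,2,3$.
For $j \geq 1$ and $k \gg 0$, Serre duality gives
$$
H^0\bigl(\sExt^j(G,\omega_X)(k)\bigr) \isom H^{4-j}(G(-k))\dual = 0.
$$
Hence $\sExt^j(G,\omega_X)=0$ for $j \geq 1$, and $G$ is locally free
since $X$ is smooth.  By Theorem~\ref{thm:beauville}, $X$ is pfaffian.
\end{proof}

\section{Limits of pfaffian bundles}
\label{sec:limits}

We first recall the well-known invariants of the bundle attached to a
pfaffian equation, cf.\ \cite{beauville}.

\begin{lemma}
\label{lem:pfaffian}
Let $X=\{\pf M=0\}$ be a smooth pfaffian cubic fourfold over a field
of characteristic zero, and define $E$ by the exact sequence
$$
0 \to \OO_{\P^5}(-2)^{\oplus 6} \xrightarrow{\,M\,}
\OO_{\P^5}(-1)^{\oplus 6} \to E \to 0.
$$
Then $E$ is a $\mu$-stable rank 2 vector bundle on $X$, with
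\begin{equation}
\label{eq:chern}
c_1(E)=0, \qquad c_2(E).h^2=2, \qquad c_2(E)^2=6.
\end{equation}
\end{lemma}
\begin{proof}
The sheaf $E$ is annihilated by $\pf M$.  The partial derivatives of
$\pf M$ are linear combinations of the $4 \times 4$ pfaffians of $M$,
so by smoothness $M$ has rank exactly 4 at each point of $X$.  Thus
$E$ is a rank 2 bundle on $X$.  Dualizing the resolution and using
$M^t=-M$, we find
$E\dual \isom \sExt^1_{\P^5}(E,\OO_{\P^5}(-3)) \isom E$, so
$c_1(E)=0$.  The resolution also shows that $E$ and $E(-1)$ have no
cohomology.  In particular, $E$ is $\mu$-stable by
\S\ref{subsec:basic}.

Put $\gamma=c_2(E)$.  We have
$\mathrm{ch}(E)=2-\gamma+\frac{1}{12}\gamma^2$ and
$\mathrm{td}(X)=1+\frac32 h+\frac54 h^2+\dotsb$, so Riemann--Roch gives
$$
0=\chi(E)=2-\tfrac54\,\gamma.h^2+\tfrac1{12}\,\gamma^2,
\qquad
0=\chi(E(-1))=-\tfrac14\,\gamma.h^2+\tfrac1{12}\,\gamma^2.
$$
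Hence $\gamma.h^2=2$ and $\gamma^2=6$.
\end{proof}

\begin{prop}
\label{prop:limit}
Every $X \in \cC_{14}$ carries a $\mu$-semistable torsion-free sheaf
$E$ of rank 2 satisfying \eqref{eq:chern}.
\end{prop}
\begin{proof}
Since $\cPf$ is dense in $\cC_{14}$, and $\cC$ is the geometric
quotient of the space of smooth cubic forms, an equation $f$ of $X$
lies in the closure of the image of the map $M \mapsto \pf M$.  Choose
an integral curve through $f$ whose general point is in this image,
and a curve of matrices dominating it.  Let $R$ be the local ring, at
a point over $f$, of the smooth complete model of the second curve,
and let $K$ be its fraction field.  We obtain a smooth family of
cubics $\cX \subset \P^5_R$ with special fiber $X$, whose generic
fiber is pfaffian over $K$.

Extend the bundle of Lemma~\ref{lem:pfaffian} from $\cX_K$ to a sheaf
$\EE$ on $\cX$, and divide by its $R$-torsion to make it $R$-flat.
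After replacing $\EE$ by the subsheaf given by
Theorem~\ref{thm:langton}, which is still an $R$-flat
$\OO_{\cX}$-module, the special fiber $E$ is a $\mu$-semistable
torsion-free sheaf on $X$.  The rank and the numbers $c_1.h^3$,
$c_2.h^2$, and $c_2^2$ agree on the two fibers, because by flatness a
finite locally free resolution of $\EE$ restricts to a resolution on
each of them.  As $\Pic(X)=\Z h$, this gives \eqref{eq:chern}.
\end{proof}

\section{Nonpfaffian cubic fourfolds of discriminant 14}
\label{sec:proof}

It remains to recognize a pair of disjoint planes from its
intersection numbers.

\begin{lemma}
\label{lem:planes}
An effective 2-cycle $\gamma$ on a cubic fourfold $X$ with
$\gamma.h^2=2$ and $\gamma^2=6$ is the sum of two disjoint planes.
\end{lemma}
\begin{proof}
A plane $P \subset X$ has $c(N_{P/X})=(1+h)^3/(1+3h)=1+3h^2$, so
$P^2=3$.  Having degree 2, the cycle $\gamma$ is an irreducible
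quadric surface or a sum of two planes.  If it is an irreducible
quadric, or two planes meeting in a line, then it spans a $\P^3$,
which cuts $X$ in $\gamma$ and a residual plane $P$.  In this case
$\gamma^2=(h^2-P)^2=3-2+3=4$.  If $\gamma$ is twice a plane, then
$\gamma^2=12$.  If it consists of two planes meeting in a single
point, necessarily transversally, then $\gamma^2=8$.  Only the case of
disjoint planes remains.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X \in \cC_{14}$, let $E$ be as in Proposition~\ref{prop:limit},
and put $G=E^{\vee\vee}$.  Since $G/E$ is supported in codimension at
least 2, we have $c_1(G)=0$ and $c_2(G)=c_2(E)-[G/E]$, so that
$c_2(G).h^2 \leq 2$.

If $H^0(G)=0$, then $X$ is pfaffian by Theorem~\ref{thm:stable}.

Otherwise, the wedge product with a nonzero section of $G$ defines a
nonzero map $E \to \det G \isom \OO_X$.  Its image is $I_Z(-a)$ with
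$a \geq 0$, and its kernel is $I_{Z'}(a)$, where $Z$ and $Z'$ have
codimension at least 2.  The semistability of $E$ forces $a=0$.  From
the exact sequence
$$
0 \to I_{Z'} \to E \to I_Z \to 0
$$
we see that $c_2(E)$ is the class of the effective 2-cycle
$[\OO_Z]+[\OO_{Z'}]$.  By \eqref{eq:chern} and Lemma~\ref{lem:planes},
this cycle is the sum of two disjoint planes in $X$.

Finally, $\mathrm{PGL}_6$ acts transitively on pairs of disjoint
planes in $\P^5$.  So $\cC_\Pi$ is the image of the open set of smooth
members in the linear system of cubics through one such pair.  It is
nonempty, as it contains the Fermat cubic, and is therefore
irreducible.
\end{proof}

\begin{example}
If $X$ contains disjoint planes $P$ and $P'$, then
$E=I_P \oplus I_{P'}$ is $\mu$-semistable and satisfies
\eqref{eq:chern}, and its double dual is $\OO_X^{\oplus 2}$.  This is
the model for the second case of the proof.  By Tregub's
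result~\cite{tregub}, that case cannot be avoided when $X$ is general
in $\cC_\Pi$.
\end{example}

\end{document}
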